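# The Catalan monoid acts by reindexing: a short proof of the Grensing–Mazorchuk theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grensing and Mazorchuk categorified the Catalan monoid by endofunctors of the category of representations of a linearly oriented quiver. We show that these functors simply reindex a chain of vector spaces along a monotone map. This gives a short proof of their theorem over any field. It uses no homological algebra, no presentation of the monoid, and no classification or multiplication of ideals. We also correct the treatment of the zero element in the original statement.

## 1. The theorem

Fix a field $k$ and an integer $n\ge 2$, and put $[n]=\{1<\dots<n\}$. The *Catalan monoid* $\mathcal C_n$ consists of the order-preserving maps $f:[n]\to[n]$ with $f(x)\le x$ for all $x$, composed from right to left. The constant map $z$ with value $1$ is its zero element. For $1\le i<n$, let $\alpha_i\in\mathcal C_n$ send $i+1$ to $i$ and fix all other points.

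Let $A$ be the path algebra over $k$ of the quiver
$$1\to2\to\dots\to n-1 .$$
Let $\mathcal X$ be a small model of the category of finite-dimensional left $A$-modules. The choice of model affects none of the statements below. Write $L_i$ for the simple module at $i$ and $*$ for $k$-duality. Following [GM14], define
$$F_iM=M\Big/\sum_{\varphi:L_i\to M}\operatorname{im}\varphi ,\qquad G_i=\operatorname{Hom}_A\big((F_iA^*)^*,-\big).$$
Here $F_iA^*$ is a quotient bimodule of $A^*$, so $G_i$ is an endofunctor of $\mathcal X$.

The $2$-category $\mathscr G_n$ has the single object $\mathcal X$. Its $1$-morphisms are the functors isomorphic to finite direct sums of direct summands of compositions of the $G_i$. The empty composition is the identity. Its $2$-morphisms are all natural transformations.

Let $\operatorname{Gr}(\mathscr G_n)$ be the split Grothendieck ring of $1$-morphisms, and $\operatorname{Gr}(\mathcal X)$ the Grothendieck group of the abelian category $\mathcal X$. Let $\mathcal S[\mathscr G_n]$ be the set of isomorphism classes of indecomposable $1$-morphisms, together with the class of the zero functor.

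**Theorem** ([GM14, Theorem 1]).

* **(a)** Composition makes $\mathcal S[\mathscr G_n]$ a monoid.
* **(b)** There is a monoid isomorphism $\Phi:\mathcal C_n\to\mathcal S[\mathscr G_n]$ with $\Phi(\alpha_i)=[G_i]$.
* **(c)** $\Phi$ induces an isomorphism from the contracted semigroup ring $\mathbb Z[\mathcal C_n]/\mathbb Zz$ onto $\operatorname{Gr}(\mathscr G_n)$.
* **(d)** All $1$-morphisms are exact, and $\operatorname{Gr}(\mathcal X)$ has a basis $v_1,\dots,v_{n-1}$ such that, with $v_0=0$,
$$[G_i]\,v_i=v_{i-1},\qquad [G_i]\,v_j=v_j\quad(j\ne i).$$
These are the formulas that define the representation of $\mathcal C_n$ in [GaM, §3.2].

**The zero element.** The statement in [GM14] does not mention the zero functor, and it has $\mathbb Z[\mathcal C_n]$ in (c). The reading above is forced, because $G_1G_2\cdots G_{n-1}=0$. The authors' later paper does adjoin a zero to $\mathcal S$ [GM17, §4.2].

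With the uncontracted ring, (c) is false. For $n=2$ we have $A=k$ and $G_1=0$, so $\operatorname{Gr}(\mathscr G_2)=\mathbb Z$, whereas $\mathbb Z[\mathcal C_2]$ has rank two. Section 4 gives a small modification of $\mathscr G_n$ for which the original wording holds literally.

## 2. Previous proofs, and what is new

The proof in [GM14] has five ingredients:

1. Exactness of the $G_i$, proved using derived functors and the fact that $A$ is hereditary.
2. Indecomposability of nonzero compositions, proved by passing to quotients of the bimodule $A^*$.
3. The Hecke–Kiselman relations for the functors $F_i$, quoted from [Pa, Gr].
4. The theorem that these relations present $\mathcal C_n$, quoted from [So, GaM].
5. Faithfulness of the representation in (d), quoted from [GaM].

The most streamlined later treatment that I know is [GM17], which covers a class of tree quivers. It works with the dual functors $J\otimes_A-$ for two-sided ideals $J$. Since $A$ is hereditary, these functors are exact and compose as the ideals multiply [GM17, §3.4]. The indecomposable ideals are classified by Dyck path combinatorics. The monoid of ideals is identified with a Hecke–Kiselman monoid using a faithfulness theorem of Forsberg. A strict action is obtained on a category of projective presentations [GM17, §5.3]. Zhang [Zh, §3.3] computes the morphisms between indecomposable ideals for all trees.

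**What is new** is the proof, which rests on one formula. Regard a module as a functor $M$ on the poset $[n]$. Then the $1$-morphism belonging to $f\in\mathcal C_n$ is
$$M\longmapsto M\circ f^\vee,\qquad\text{where } f^\vee \text{ is the right adjoint of } f .$$
Exactness, the multiplication law and faithfulness can each be read off from this formula in one line. Ingredients 1, 3, 4 and 5 are therefore not needed, and neither is the theory of ideals in [GM17]. Bimodules occur only once, to unwind the definition of $G_i$.

Beyond the basic language of quiver representations, the only result used is Krull–Schmidt uniqueness [Kr, Theorem 4.2]: *in an additive category, a decomposition into finitely many objects with local endomorphism rings is unique up to isomorphism and order of the summands.*

**Credit.** Precomposition with monotone maps is a standard operation on persistence modules [BdSS], though I have not seen it connected with the $G_i$. The description of $(F_iA^*)^*$ as an ideal, which opens the proof of Lemma 1, appears in [GM17, §3.6]. Lemma 2 is an elementary counterpart of the observation in [GM14, §3.1] that the bimodule $A^*$ has simple top. The basis in (d) is the one used in [GM14]. Lemma 3 is classical. All three lemmas are proved in full below.

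## 3. Proof of the theorem

Let $e_j\in A$ be the trivial path at $j$, and let $a_j=e_{j+1}a_je_j$ be the arrow $j\to j+1$. Put $e_n=a_{n-1}=0$. A module $M$ is the same as a chain of finite-dimensional vector spaces
$$M(1)\to M(2)\to\dots\to M(n-1)\to M(n)=0,\qquad M(j)=e_jM .$$
We thus identify modules with functors on the poset $[n]$ that vanish at $n$.

### Reindexing

For $f\in\mathcal C_n$ put $f^\vee(j)=\max\{x\in[n]: f(x)\le j\}$. The map $f^\vee:[n]\to[n]$ preserves order, fixes $n$, and is characterized by
$$f(x)\le j\iff x\le f^\vee(j).\tag{1}$$
Define
$$T_f:\mathcal X\to\mathcal X,\qquad T_fM=M\circ f^\vee .$$
This functor is $k$-linear. It is exact, since exactness is checked vertex by vertex. We have $T_{\mathrm{id}}=\mathrm{Id}$, and $T_z=0$ because $z^\vee$ is constant with value $n$. Applying (1) twice gives $(fg)^\vee=g^\vee f^\vee$, so
$$T_fT_g=T_{fg}.\tag{2}$$

For $x\in[n]$, let $E_x$ be the chain with $k$ at the vertices $j<x$, identity maps between these, and $0$ at the vertices $j\ge x$. Negating (1) gives $f^\vee(j)<x\iff j<f(x)$, which says that
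$$T_fE_x=E_{f(x)}.\tag{3}$$

**Lemma 1.** $G_i\cong T_{\alpha_i}$.

The map $\alpha_i^\vee$ sends $i$ to $i+1$ and fixes all other points. So the lemma says that $G_i$ deletes $M(i)$ and repeats $M(i+1)$:
$$G_iM\cong\big(\cdots\to M(i-1)\to M(i+1)\xrightarrow{\ \mathrm{id}\ }M(i+1)\to\cdots\big).$$

*Proof.* Let $\chi\in A^*$ take the coefficient of $e_i$ in the basis of paths. The line $k\chi$ is a submodule isomorphic to $L_i$. It is the only one, since $\operatorname{Hom}_A(L_i,A^*)\cong L_i^*$ is one-dimensional. Hence $(F_iA^*)^*=(A^*/k\chi)^*$ is the ideal $J=\ker\chi$, spanned by all paths other than $e_i$.

Thus $G_iM=\operatorname{Hom}_A(J,M)$ is the chain obtained by applying $\operatorname{Hom}_A(-,M)$ to
$$Je_1\xleftarrow{\ \cdot a_1\ }Je_2\xleftarrow{\ \cdot a_2\ }\cdots\longleftarrow Je_n=0 .$$

Every nontrivial path starting at $i$ is uniquely of the form $pa_i$ with $p$ a path starting at $i+1$. So $Je_{i+1}\to Je_i$ is bijective, and hence so is $(G_iM)(i)\to(G_iM)(i+1)$. This map at vertex $i$, with identities at the other vertices, is an isomorphism $G_iM\to T_{\alpha_i}G_iM$.

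For $j\neq i$ we have $Je_j=Ae_j$. So the restriction map $M=\operatorname{Hom}_A(A,M)\to G_iM$ is bijective at every vertex other than $i$. Since $\alpha_i^\vee$ omits the value $i$, the induced map $T_{\alpha_i}M\to T_{\alpha_i}G_iM$ is an isomorphism.

Both isomorphisms are natural in $M$. ∎

**Lemma 2.** A natural transformation $\eta:T_f\to T_g$ is determined by its component at $E_n$. In particular, $\operatorname{End}(T_f)=k$ for $f\ne z$.

*Proof.* Suppose $\eta_{E_n}=0$. Since $T_f$ and $T_g$ are exact, naturality shows that the class of modules $M$ with $\eta_M=0$ is closed under quotients, submodules and finite direct sums. It therefore contains each $E_x$, which is a quotient of $E_n$.

Now let $M$ be any module. A linear form $\lambda$ on $M(j)$, with $j<n$, defines a morphism $M\to E_{j+1}$ whose component at $l\le j$ is $M(l)\to M(j)\xrightarrow{\lambda}k$. Letting $\lambda$ run through bases of all the $M(j)^*$ embeds $M$ in a finite direct sum of modules $E_x$. Hence $\eta_M=0$.

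It follows that $\operatorname{End}(T_f)$ embeds, as a $k$-algebra, in $\operatorname{End}(T_fE_n)=\operatorname{End}(E_{f(n)})$. If $f\ne z$, then $f(n)>1$ and this last algebra is $k$. ∎

**Lemma 3.** The $\alpha_i$ generate the monoid $\mathcal C_n$.

*Proof.* Let $f\ne\mathrm{id}$. Take the largest $x$ with $f(x)<x$, and put $i=f(x)$. Then $f(y)\le i$ for $y\le x$, and $f(y)=y>i+1$ for $y>x$. So raising the value at $x$ from $i$ to $i+1$ gives an element $g\in\mathcal C_n$ with $f=\alpha_ig$. Now use induction on $\sum_y(y-f(y))$. ∎

### Conclusion

**(a) and (b).** By Lemmas 1 and 3 and equation (2), the compositions of the $G_i$ are, up to isomorphism, exactly the functors $T_f$. We have $T_z=0$, and all other $T_f$ are indecomposable by Lemma 2. So the $1$-morphisms are, up to isomorphism, the finite direct sums of the $T_f$. In particular, $\Phi(f)=[T_f]$ maps $\mathcal C_n$ onto $\mathcal S[\mathscr G_n]$.

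The map $\Phi$ is injective, because (3) gives $f(x)=1+\dim T_fE_x$. By (2), its image is closed under composition and it is an isomorphism of monoids.

**(c).** By Lemma 2 and Krull–Schmidt uniqueness, the classes $[T_f]$ with $f\ne z$ form a $\mathbb Z$-basis of $\operatorname{Gr}(\mathscr G_n)$. By (2), the assignment $f\mapsto[T_f]$ therefore extends to a surjective ring homomorphism $\mathbb Z[\mathcal C_n]\to\operatorname{Gr}(\mathscr G_n)$ with kernel $\mathbb Zz$.

**(d).** Direct sums of the $T_f$ are exact. For $0\le j<n$ put
$$v_j=[E_{j+1}]=[L_1]+\dots+[L_j].$$
Then $v_0=0$. The elements $v_1,\dots,v_{n-1}$ form a basis of $\operatorname{Gr}(\mathcal X)$, because the $[L_j]$ do. By Lemma 1 and (3), $[G_i]v_j=[E_{\alpha_i(j+1)}]$. This equals $v_{i-1}$ if $j=i$, and $v_j$ otherwise. ∎

The proof also shows that $\mathscr G_n$ is finitary. Every $1$-morphism is a finite sum of the finitely many $T_f$ with $f\neq z$. These include the identity and have endomorphism ring $k$. The spaces of $2$-morphisms are finite-dimensional by Lemma 2.

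## 4. The uncontracted semigroup ring

By (c), the rank of $\operatorname{Gr}(\mathscr G_n)$ is $|\mathcal C_n|-1$ for every $n$. The element $z$ is lost only because $M(n)=0$, and dropping that condition restores it.

**Corollary.** Let $\mathscr G_n^+\subset\mathscr G_{n+1}$ be defined in the same way as $\mathscr G_{n+1}$, but using only $G_1,\dots,G_{n-1}$. Then:

* the isomorphism classes of its nonzero indecomposable $1$-morphisms form a monoid isomorphic to $\mathcal C_n$;
* $\operatorname{Gr}(\mathscr G_n^+)\cong\mathbb Z[\mathcal C_n]$;
* $\mathscr G_n^+$ preserves the subcategory $\mathcal X$ of modules vanishing at $n$, and acts on $\operatorname{Gr}(\mathcal X)$ by the representation in (d).

*Proof.* Extend $f\in\mathcal C_n$ to $\tilde f\in\mathcal C_{n+1}$ by $\tilde f(n+1)=n+1$. By Lemma 3, this identifies $\mathcal C_n$ with the submonoid of $\mathcal C_{n+1}$ generated by $\alpha_1,\dots,\alpha_{n-1}$. No $\tilde f$ is constant. By Section 3, applied with $n+1$ in place of $n$, the $T_{\tilde f}$ are pairwise non-isomorphic and have endomorphism ring $k$. Up to isomorphism, the $1$-morphisms of $\mathscr G_n^+$ are their finite direct sums. The first two claims follow from (2) and Krull–Schmidt uniqueness.

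Finally, $\tilde f^\vee$ restricts to $f^\vee$ on $[n]$. So $T_{\tilde f}$ restricts to $T_f$ on $\mathcal X$, and the third claim follows from (d). ∎
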